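\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathrsfs}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}

\title[A short proof of Oort's conjecture]{A short proof of Oort's conjecture on automorphisms of supersingular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Viehmann's theorem, conjectured by Oort, that a general principally polarized supersingular abelian variety of dimension $g\geq 2$ in characteristic $p$ has no automorphisms besides $\pm1$, except if $p=2$ and $g\leq 4$. The main observation is that for all but five pairs $(g,p)$, an automorphism of finite order of \emph{any} supersingular abelian variety of $a$-number $1$ is determined up to sign by its action on $\alpha_p$. This action is then controlled by moving the variety in a single pencil.
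\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $g\geq 2$, and put $k=\overline{\mathbb F}_p$. We write $\mathscr A_g$ for the moduli space over $k$ of $g$-dimensional principally polarized abelian varieties with a level structure prime to $p$, and $(A_x,\lambda_x)$ for the polarized variety given by $x\in\mathscr A_g(k)$. The points at which $A_x$ is isogenous to a power of a supersingular elliptic curve form a reduced closed subscheme $\mathscr S_g$, the supersingular locus.

On every other Newton stratum the group $\Aut(A_x,\lambda_x)$ is generically $\{\pm1\}$, by work of Chai and Oort \cite{ChaiOort}. Oort \cite[Problem 4]{EMO} predicted the same for $\mathscr S_g$. The question has been settled in several stages.

\begin{itemize}
\item For odd $p$, the case $g=2$ is due to Ibukiyama \cite{Ibukiyama} and to Karemaker and Pries \cite{KP}, the case $g=3$ to Karemaker, Yobuko and Yu \cite{KYY}, and the case $g=4$ to Dragutinovi\'c \cite{Dragutinovic} and to Karemaker and Yu \cite{KY1}. The last paper also treats even $g$ for $p\geq5$. For $p=2$ and $g=2,3,4$ the prediction fails, see \cite{Ibukiyama,KYY,KY1}.
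\item Viehmann \cite{Viehmann} proved all remaining cases. She describes the locus of $a$-number $1$ in a Rapoport--Zink space by equations, and computes generic stabilizers modulo three successive congruence subgroups.
\item Karemaker and Yu \cite{KY2} gave another proof for odd $p$, by computing automorphism groups on a $\mathbb P^1$-bundle over a Fermat hypersurface and using Hecke correspondences.
\item Shimada and Takamatsu \cite{ST1} gave a proof for $p\geq5$ using affine Deligne--Lusztig varieties. In \cite{ST2} they determine, for all $g$ and $p$, the dimension of the locus in $\mathscr S_g$ with extra automorphisms. This finer result rests on dimension formulas for basic loci, for affine Deligne--Lusztig varieties and for $a$-number strata.
\end{itemize}

The purpose of this note is to give a short proof of the complete statement, using none of these results.

\begin{thm}[Oort's conjecture, {\cite[Thm.~1.1]{Viehmann}}]\label{thmmain}
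Suppose that $p>2$ and $g\geq2$, or that $p=2$ and $g\geq5$. Then $\Aut(A_x,\lambda_x)=\{\pm1\}$ for all $k$-points $x$ of a dense open subscheme of $\mathscr S_g$.
\end{thm}

In the earlier proofs, automorphisms of $p$-power order for $p=2$ and $p=3$ require the most care. Our main point is that these can be excluded without any genericity beyond the condition that the $a$-number $a(A)=\dim_k\Hom(\alpha_p,A)$ is $1$, and without using the polarization.

\begin{thm}\label{thmpointwise}
Assume that
\begin{equation}\label{eqrange}
p\geq5,\qquad\text{or}\qquad p=3\text{ and }g\geq4,\qquad\text{or}\qquad p=2\text{ and }g\geq5.
\end{equation}
Let $A$ be a supersingular abelian variety over $k$ of dimension $g$ with $a(A)=1$. If an automorphism of finite order of $A[p^\infty]$ is the identity on the unique subgroup $\alpha_p\subset A$, then it is $\pm1$.
\end{thm}

The reason is as follows. If $j^p=1$, then $(j-1)^p$ vanishes modulo $p$. On a Dieudonn\'e module with one generator, this forces $j-1$ to involve, modulo $p$, only the powers $F^i$ and $V^i$ with $pi\geq g$. Under \eqref{eqrange} this is enough for the usual argument of Minkowski and Serre.

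In Section \ref{secred} we fix notation and state the one result on the geometry of $\mathscr S_g$ that we need, a theorem of Li and Oort. In Section \ref{secpencil} we put each point of $a$-number $1$ on a pencil, on whose general member all automorphisms act on $\alpha_p$ by $\pm1$. This pencil is not new: for $g=2$ it is the family of Moret-Bailly \cite{MB}, in general it is the last step of a flag type quotient \cite{LiOort}, and similar pencils are the fibres of the bundles studied in \cite{KYY,KY2}. In Section \ref{secproof} we prove the two theorems. The pairs $(g,p)=(2,3)$ and $(3,3)$, which are not covered by \eqref{eqrange}, are treated there by an argument with curves that follows the method of \cite{Dragutinovic}.

\section{Reformulation}\label{secred}

Raising the level replaces $\mathscr S_g$ by a finite cover. We may therefore assume that the level is at least $3$, so that there is a universal polarized abelian scheme. Its automorphism scheme is finite and unramified over $\mathscr S_g$. The sections $\pm1$ are thus open in it, and their complement has closed image in $\mathscr S_g$. Hence the condition $\Aut(A_x,\lambda_x)=\{\pm1\}$ defines an open subscheme $Y\subseteq\mathscr S_g$, and our task is to show that $Y$ is dense.

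\begin{thm}[Li--Oort, {\cite[Section 4]{LiOort}}]\label{thmLO}
The open subscheme $\mathscr S_g^\circ\subseteq\mathscr S_g$ on which $a(A_x)=1$ is dense. All irreducible components of $\mathscr S_g$ have dimension $\lfloor g^2/4\rfloor$.
\end{thm}

The assertion on the dimension will be used only for $g=p=3$.

Let $W=W(k)$, with Frobenius $\sigma$. Let $A$ be a supersingular abelian variety over $k$ of dimension $g$ with $a(A)=1$, let $M$ be its contravariant Dieudonn\'e module, and put $N=M[1/p]$. The spaces $M/FM$ and $M/VM$ have dimension $g$, and $M/(FM+VM)$ is the one-dimensional Dieudonn\'e module of $\alpha_p\subset A$. Endomorphisms of $M$ or $N$ are always understood to be $W$-linear and to commute with $F$ and $V$. The automorphisms of $A[p^\infty]$ correspond to those of $M$, and $\Aut(A)$ acts faithfully on $M$.

\begin{defn}
For an automorphism $j$ of $M$ (or of $A$), let $\chi(j)\in k^\times$ be the scalar by which it acts on $M/(FM+VM)$.
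\end{defn}

Theorem \ref{thmmain} thus has two parts: we must show that generically both the image and the kernel of $\chi$ on $\Aut(A_x,\lambda_x)$ are contained in $\{\pm1\}$.

Put $\tau=p^{-1}F^2=FV^{-1}$. As $N$ is isoclinic of slope $\frac12$, the module $M$ lies in a lattice that $\tau$ maps onto itself. Hence
$$\Lambda=\sum_{i\in\mathbb Z}\tau^iM$$
is a lattice. It is stable under $F$, $V$ and $\tau^{\pm1}$, so $F\Lambda=V\Lambda$ and $F^2\Lambda=p\Lambda$. The following facts are standard.

\begin{lemma}\label{lemgen}
Let $v\in M\setminus(FM+VM)$.
\begin{enumerate}
\item The $W$-module $M$ is spanned by the $F^iv$ and $V^iv$ with $i\geq0$.
\item The classes of $v,Fv,\dotsc,F^{g-1}v$ are a basis of $M/VM$, and $F^gv\in VM$. The same holds with $F$ and $V$ interchanged.
\item If $\varphi$ is an endomorphism of $N$ with $\varphi v\in F^s\Lambda$, then $\varphi\Lambda\subseteq F^s\Lambda$. In particular, $v\notin F\Lambda$.
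\end{enumerate}
\end{lemma}

\begin{proof}
For large $a+b$ we have $F^aV^bM\subseteq F^{a+b}\Lambda\subseteq pM$. So (1) follows by iterating the equality $M=Wv+FM+VM$ and applying Nakayama's lemma. By (1), the classes of the $F^iv$ span $M/VM$. Since $F$ is nilpotent on this space, those which are non-zero are linearly independent. This proves (2). Finally, $v$ generates $\Lambda$ under $W$, $F$, $V$ and $\tau^{\pm1}$. All of these commute with $\varphi$ and preserve $F^s\Lambda$, which proves (3). For the last assertion take $\varphi=1$.
\end{proof}

\section{A pencil in the supersingular locus}\label{secpencil}

Let $x\in\mathscr S_g^\circ(k)$ and let $M$ be the Dieudonn\'e module of $A_x$. The polarization gives a non-degenerate alternating pairing on $N$ with $\langle Fy,z\rangle=\langle y,Vz\rangle^\sigma$, and $M$ is equal to its dual lattice $M^\vee=\{y\in N\mid\langle y,M\rangle\subseteq W\}$. Put
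$$M^-=FM+VM,\qquad M^+=(M^-)^\vee=V^{-1}M\cap F^{-1}M,\qquad P=M^+/M^-.$$
Both inclusions $M^-\subset M\subset M^+$ have colength $1$.

\begin{lemma}\label{lemplane}
The operators $F$ and $V$ vanish on $P$.
\end{lemma}

\begin{proof}
Let $w\in M^+$. Then $v=Fw$ lies in $M$, and $Vv=F(Vw)\in FM$. As $g\geq2$, Lemma \ref{lemgen}(2) shows that this is only possible if $v\in M^-$. In the same way, $Vw\in M^-$.
\end{proof}

Thus $P$ is a two-dimensional $k$-vector space. Since $M^-$ and $M^+$ are dual to each other, the reduction of $p\langle\cdot,\cdot\rangle$ modulo $p$ is a symplectic form on $P$. Every line $\ell\subset P$ is its own orthogonal complement, so its inverse image $M_\ell\subset M^+$ is a self-dual Dieudonn\'e lattice.

\begin{prop}\label{proppencil}
There is a morphism $f\colon\mathbb P^1\to\mathscr S_g$ whose image contains $x$, such that for all but finitely many $t\in\mathbb P^1(k)$ we have $f(t)\in\mathscr S_g^\circ$ and
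$$\chi\bigl(\Aut(A_{f(t)},\lambda_{f(t)})\bigr)\subseteq\{\pm1\}.$$
\end{prop}

\begin{proof}
We first recall the construction of \cite{MB}. The inclusion $M\subset M^+$ corresponds to an isogeny $B\to A_x$ of degree $p$. Let $\mu$ be the pullback of $\lambda_x$ to $B$. Its kernel has Dieudonn\'e module $P$, and is therefore isomorphic to $\alpha_p^2$. The subgroups of order $p$ of $\alpha_p^2$ are the fibres of a finite flat subgroup scheme $G\subset B\times\mathbb P^1$, and the Dieudonn\'e modules of the fibres of $(B\times\mathbb P^1)/G$ are the $M_\ell$. These are self-dual, so the commutator pairing of $\mu$ is trivial on every closed fibre of $G$. As $\mathbb P^1$ is reduced, it is trivial on $G$, and $\mu$ descends to a principal polarization of the quotient. The level structure is carried along by the isogenies. This defines $f$, and the line $\ell=M/M^-$ gives the point $x$.

Since $\mathscr S_g^\circ$ is open and contains $x$, all but finitely many $M_\ell$ have $a$-number $1$. For such an $\ell$, the inclusion $FM_\ell+VM_\ell\subseteq M^-$ given by Lemma \ref{lemplane} is an equality, because both sides have colength $1$ in $M_\ell$. So every automorphism $j$ of $(M_\ell,\langle\cdot,\cdot\rangle)$ preserves $M^-$ and its dual $M^+$. It therefore lies in the group $\Gamma=\Aut(M^+,\langle\cdot,\cdot\rangle)$, which does not depend on $\ell$, and it acts on the line $\ell=M_\ell/M^-$ by $\chi(j)$.

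The group $\Gamma$ acts on the symplectic plane $P$ through a subgroup of $\SL(P)$. This subgroup is finite, since $\End(M^+)$ is a finitely generated $\mathbb Z_p$-module and $pM^+\subseteq M^-$. Each of its non-scalar elements has at most two eigenlines. If $\ell$ is not one of these finitely many lines, then $j$ acts on $P$ as the scalar $\chi(j)$, and $\chi(j)^2=1$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

It remains to study the kernel of $\chi$.

\begin{claim}\label{keyclaim}
For $(g,p)$ as in Theorem \ref{thmmain} there is a dense open subscheme $U\subseteq\mathscr S_g^\circ$ such that for $x\in U(k)$, every $j\in\Aut(A_x,\lambda_x)$ with $\chi(j)=1$ is $\pm1$.
\end{claim}

The claim implies Theorem \ref{thmmain}. Indeed, let $x\in U(k)$ and let $f$ be as in Proposition \ref{proppencil}. The open set $f^{-1}(U)$ is not empty. Hence for all but finitely many $t$, the point $f(t)$ lies in $U$ and every $j\in\Aut(A_{f(t)},\lambda_{f(t)})$ satisfies $\chi(j)=1$ or $\chi(-j)=1$. For these $t$ we get $f(t)\in Y$. So $x$ lies in the closure of $Y$. As $U$ is dense in $\mathscr S_g$ by Theorem \ref{thmLO}, so is $Y$.

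If \eqref{eqrange} holds, then Theorem \ref{thmpointwise} gives the claim with $U=\mathscr S_g^\circ$. We prove that theorem first, and then the claim for the two other pairs.

\subsection{Proof of Theorem \ref{thmpointwise}}

Let $M$ and $\Lambda$ be as in Section \ref{secred}, and fix $v\in M\setminus(FM+VM)$. The first lemma is the classical argument of Minkowski and Serre, which was brought to this problem in \cite[Lemma 6.16]{KY1}.

\begin{lemma}\label{lemMS}
Let $j$ be an automorphism of $M$ of finite order with $jv\equiv v\pmod{F^s\Lambda}$ for some $s\geq1$. Then the order of $j$ is a power of $p$. If $s(p-1)>2$, then $j=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemgen}(3) we have $(j-1)^2\Lambda\subseteq F^{2s}\Lambda=p^s\Lambda$. So for every eigenvalue $\zeta$ of $j$, the $p$-adic valuation of $\zeta-1$ is at least $s/2$. For a root of unity $\zeta\neq1$ this valuation is at most $1/(p-1)$, and it is $0$ unless $\zeta$ has $p$-power order. As $j$ is semisimple, both assertions follow.
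\end{proof}

\begin{lemma}\label{lemkey}
Let $\varphi$ be an endomorphism of $M$ with $\varphi^pM\subseteq pM$, and let $s=\lceil g/p\rceil$. Then $\varphi v\in pM+F^sM+V^sM$.
\end{lemma}

\begin{proof}
Write $\varphi v=\sum_{i\geq0}a_iF^iv+\sum_{i\geq1}b_iV^iv$ with $a_i,b_i\in W$. Suppose that some $a_i$ is a unit, and take the least such $i$. Since $\varphi$ commutes with $F$, in $M/VM$ it maps each $F^lv$ to $a_i^{\sigma^l}F^{l+i}v$ plus terms with higher powers of $F$. So in $M/VM$ the vector $\varphi^pv$ is a unit times $F^{pi}v$ plus terms with higher powers of $F$. But $\varphi^pv\in pM\subseteq VM$, and Lemma \ref{lemgen}(2) gives $pi\geq g$. Hence $a_i\in pW$ for all $i<s$. The same argument in $M/FM$ shows that $b_i\in pW$ for all $i<s$.
\end{proof}

Now put $s=\lceil g/p\rceil$. Condition \eqref{eqrange} says precisely that $s(p-1)>2$.

Suppose that $j\neq\pm1$ is an automorphism of $M$ of finite order with $\chi(j)=1$. Then $jv-v\in FM+VM\subseteq F\Lambda$, so $j$ has $p$-power order by Lemma \ref{lemMS}. We replace $j$ by the last term of the sequence $j,j^p,j^{p^2},\dotsc$ that is different from $\pm1$. Then $j^p=1$ if $p$ is odd, and $j^2=\pm1$ if $p=2$. In both cases $(j-1)^p\equiv j^p-1\equiv0$ modulo $p\End(M)$, and Lemma \ref{lemkey} yields
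\begin{equation}\label{eqcong}
jv-v\in pM+F^s\Lambda.
\end{equation}

\noindent{\it Case 1: $p$ is odd.}
As $pM\subseteq F^2\Lambda$, we have $jv\equiv v\pmod{F^r\Lambda}$ for $r=\min(s,2)$. Since $r(p-1)>2$, Lemma \ref{lemMS} gives $j=1$, a contradiction.

\smallskip
\noindent{\it Case 2: $p=2$.}
Here $s\geq3$ and $2M\subseteq2Wv+F^3\Lambda$. So by \eqref{eqcong} there is a $c\in W$ with
$$jv\equiv(1+2c)v\pmod{F^3\Lambda}.$$
The endomorphism $\psi=(j-1)/2$ of $N$ satisfies $\psi v\equiv cv\pmod{F\Lambda}$, and it preserves $\Lambda$ by Lemma \ref{lemgen}(3). We have $j^2=1+4(\psi+\psi^2)$ and $4\Lambda=F^4\Lambda$. Hence $j^2=1$ by Lemma \ref{lemMS}, that is, $\psi+\psi^2=0$. Applying this to $v\notin F\Lambda$, we find $c+c^2\in2W$, and so $1+2c\equiv\pm1\pmod 4$. Thus $\pm jv\equiv v\pmod{F^3\Lambda}$ for one of the two signs, and Lemma \ref{lemMS} gives $j=\pm1$, again a contradiction.\qed

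\begin{rem}
It follows that under \eqref{eqrange} the group $\Aut(A_x,\lambda_x)$ is cyclic for every $x\in\mathscr S_g^\circ(k)$. For odd $p$ it embeds into $k^\times$, and for $p=2$ it is a central extension of a cyclic group of odd order by $\{\pm1\}$.
\end{rem}

\subsection{Claim \ref{keyclaim} for $p=3$ and $g\leq3$}

By Lemma \ref{lemMS}, the kernel of $\chi$ on $\Aut(A_x,\lambda_x)$ is a $3$-group. It is therefore enough to show that the points $x\in\mathscr S_g^\circ(k)$ with an automorphism of order $3$ lie in a nowhere dense closed subset.

Let $x$ be such a point. As $a(A_x)=1$, the variety $A_x$ is not a product. So $(A_x,\lambda_x)$ is the Jacobian of a smooth curve $C$ of genus $g$ by \cite{OortUeno}. By Torelli's theorem \cite[Thm.~12.1]{Milne}, every automorphism of $(A_x,\lambda_x)$ comes up to sign from $C$, so $C$ has an automorphism of order $3$. Let $C'$ be the quotient curve, $g'$ its genus and $n$ the number of branch points. The Deuring--Shafarevich formula \cite{Subrao} for the $3$-ranks $\gamma,\gamma'$ of $C,C'$ reads $\gamma-1=3(\gamma'-1)+2n$. Since $\gamma=0$, we get $\gamma'=0$ and $n=1$.

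Let $Q\in C'$ be the branch point. As $C'\setminus\{Q\}$ is affine, the cover has an equation $z^3-z=h$ with $h$ regular outside $Q$, and we may change $h$ by $b^3-b$ for any function $b$ regular outside $Q$. After such a change with $b$ in the completed local field at $Q$, the pole order of $h$ becomes an integer $m\geq1$ prime to $3$, and the different has exponent $2(m+1)$, see \cite[Prop.~3.7.8]{Stichtenoth}. The Riemann--Hurwitz formula gives
$$g=3g'+m-1.$$
For $g=2$ this contradicts $3\nmid m$, so there is no such $x$. For $g=3$ there are two possibilities.

\smallskip
\noindent{\it Case 1: $g'=0$ and $m=4$.}
For a suitable coordinate $u$ on $C'\setminus\{Q\}=\mathbb A^1$ we can take $h=u^4+cu^2+du$. Substituting $u+e^3$ for $u$ and removing the cubic and constant terms replaces $d$ by $d+e^9+2ce^3+e$. So we may assume that $d=0$, and $C$ is given by $z^3-z=u^4+cu^2$.

\smallskip
\noindent{\it Case 2: $g'=1$ and $m=1$.}
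Then $C'$ is the unique supersingular elliptic curve $w^2=u^3-u$, and we may take $Q=\infty$. The pole orders of the non-constant functions regular outside $Q$ are the integers $\geq2$. So we can lower the pole order of $h$ until it is either $3$ or prime to $3$. In the second case it would be $m=1$, which is impossible. After removing a constant we thus have $h=cw+du$. In the local parameter $t=u/w$ we have $u=t^{-2}+O(t^2)$ and $w=t^{-3}+O(t)$. So $h$ is locally equivalent to $dt^{-2}+c^{1/3}t^{-1}$, and $m=1$ forces $d=0$. Hence $C$ is the cover $z^3-z=cw$ of $C'$.

\smallskip
In both cases $C$ depends on the single parameter $c$. The points $x$ in question therefore lie in a closed subset of dimension at most $1$. It is nowhere dense, because all components of $\mathscr S_3$ have dimension $2$ by Theorem \ref{thmLO}. This completes the proof of Claim \ref{keyclaim} and of Theorem \ref{thmmain}.\qed

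\end{document}
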